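\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\baselinestretch}{1.12}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bpf}[1][Proof.]{\smallskip\noindent{\it #1} }
\newcommand{\qed}{\nolinebreak\mbox{\hspace{5pt}\rule[-0.85pt]{3.9pt}{8.1pt}}}
\newcommand{\epf}{\qed\medskip}
\newcommand{\brm}{\smallskip\noindent{\bf Remark.} }
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\forb}{\mathrm{Forb}}
\newcommand{\Lim}{\mathrm{LIM}}
\newcommand{\CF}{\mathcal F}
\newcommand{\CP}{\mathcal P}
\newcommand{\btu}{\bigtriangleup}

\begin{document}

\title{An Elementary Approach to Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H os--Simonovits Stability Theorem says that a graph which avoids a given family of subgraphs and has almost the maximum possible size differs from a Tur\'an graph in $o(n^2)$ adjacencies.

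We give a short proof that uses only double counting and Jensen's inequality. It needs no regularity or removal lemma, no graph limits, and no earlier extremal result.

We also give a short proof of Pikhurko's theorem that an extremal problem is stable exactly when it has a unique limit object and this object is $\{0,1\}$-valued.
\end{abstract}

\section{Introduction}

Stability entered extremal graph theory in the 1960s with the work of Erd\H os~\cite{E67} and Simonovits~\cite{S68}, who described all nearly optimal graphs in the Tur\'an problem. Pikhurko~\cite{P10} defined stability for a general extremal problem, characterized it by means of graph limits, and used the characterization to reprove their theorem. The aim of this note is to prove both results simply and independently of each other.

Let us recall the setting of~\cite{P10}. Let $f$ be a real-valued graph parameter and let $\CP$ be a graph property, both invariant under isomorphism. The \emph{extremal $(f,\CP)$-problem} asks for $\ex_f(n,\CP)$, the largest value of $f$ on the $n$-vertex graphs in $\CP$.

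There are two ways to compare graphs. If $G$ and $H$ both have $n$ vertices, then their \emph{edit distance} $\hat\delta_1(G,H)$ is $2/n^2$ times the least number of adjacency changes that turn $G$ into a copy of $H$. For graphs of arbitrary orders, an \emph{overlay} is a probability distribution on $V(G)\times V(H)$ with uniform marginals. Draw two pairs $(x,y)$ and $(x',y')$ from it independently. The \emph{error} of the overlay is the probability that exactly one of the statements $xx'\in E(G)$ and $yy'\in E(H)$ is true, and $\delta_1(G,H)$ is the least error of an overlay.

The $(f,\CP)$-problem is \emph{stable} if for each $\e>0$ there are $\e'>0$ and $n_0$ such that $\delta_1(G,H)<\e$ whenever $G,H\in\CP$ have at least $n_0$ vertices each and
$$
f(G)\ge \ex_f(v(G),\CP)-\e',\qquad f(H)\ge \ex_f(v(H),\CP)-\e'.
$$

In the Tur\'an problem, the parameter is the edge density $\rho(G)=2e(G)/v(G)^2$ and the property is $\forb(\CF)$, the class of graphs with no subgraph from a family~$\CF$. Let $T_r(n)$ be the complete $r$-partite graph of order $n$ whose part sizes differ by at most~$1$. We prove the following theorem in both of its usual forms.

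\begin{theorem}[Erd\H os~\cite{E67}, Simonovits~\cite{S68}]\label{th:ES}
Let $\CF$ be a finite or infinite family\footnote{We assume $\CF\ne\emptyset$, so that $r$ is defined. For $\CF=\emptyset$ stability is trivial, since every overlay of two graphs of density $1-o(1)$ has error $o(1)$.} of graphs, each having at least one edge, and let $r=\min\{\chi(F):F\in\CF\}-1$.
\begin{itemize}
\item[(a)] For each $\e>0$ there are $\e'>0$ and $n_0$ such that every $\CF$-free graph $G$ with $n\ge n_0$ vertices and $\rho(G)\ge 1-\frac1r-\e'$ satisfies $\hat\delta_1(G,T_r(n))<\e$.
\item[(b)] The extremal $(\rho,\forb(\CF))$-problem is stable.
\end{itemize}
\end{theorem}

Two short proofs of Theorem~\ref{th:ES} are closest to ours. F\"uredi~\cite{F15} settles the case $\CF=\{K_{r+1}\}$ by analyzing the degree majorization procedure of Erd\H os~\cite{E70}. He reaches general families through the Removal Lemma. Balogh, Bushaw, Collares, Liu, Morris, and Sharifzadeh~\cite{B17} average F\"uredi's argument over all vertices and obtain a nearly sharp lower bound on the number of cliques in a dense graph that is far from $r$-partite. They record Samotij's observation that this bound, together with a hypergraph theorem of Erd\H os~\cite{E64}, implies stability without the Removal Lemma. Their induction carries degree weights. Handling these takes H\"older's inequality, the minimization of a quadratic, and a separate lower bound on the density that comes from a random partition.

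We follow the outline of~\cite{B17}: average over neighborhoods, then use the scarcity of cliques. What is new is the statement proved by induction, Lemma~\ref{lm:main}. It compares $G$ with a complete multipartite graph and does not mention the Tur\'an density. As a result, the average is unweighted and the terms created in the inductive step cancel exactly, so the three steps just listed disappear. The lemma does not give the nearly sharp clique count of~\cite{B17}, which Theorem~\ref{th:ES} does not need. Sections~\ref{cliques} and~\ref{es} contain the whole proof of Theorem~\ref{th:ES}.

Pikhurko's characterization of stability is stated as Theorem~\ref{th:stable} in Section~\ref{stab}, once graph limits have been introduced in Section~\ref{limits}. The proof in~\cite{P10} constructs a limit in $L^1$ and identifies it by the uniqueness theorem of Borgs, Chayes, and Lov\'asz~\cite{BCL10}. We replace these steps by one Lipschitz estimate, which is close to an inequality of Janson~\cite[Section~10]{J13}.

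\section{Two Inequalities for Cliques}\label{cliques}

Let $k_s(G)$ be the number of ordered $s$-tuples of pairwise adjacent vertices of $G$. Parts of a complete $r$-partite graph are allowed to be empty. In set operations we identify a graph with its edge set. For graphs $G$ and $M$ on the same vertices, define
$$
c(G,M)=2\,|G\setminus M|-|M\setminus G|.
$$
Thus, if $M$ is complete multipartite, an edge of $G$ inside a part counts $2$ and a non-edge of $G$ between two parts counts $-1$.

\begin{lemma}\label{lm:main}
For every $r\ge1$ and every graph $G$ there is a complete $r$-partite graph $M$ on $V(G)$ with
$$
c(G,M)\le k_{r+1}(G)^{2/(r+1)}.
$$
\end{lemma}

\bpf We use induction on $r$. If $r=1$, then $M$ has no edges and both sides equal $2e(G)$. Let $r\ge2$, $V=V(G)$, and $n=|V|$. We may assume that $n\ge1$, since otherwise both sides are $0$.

For $x\in V$, let $G_x$ be the graph induced by the neighborhood $N(x)$ and let $A_x=V\setminus N(x)$. By induction there is a complete $(r-1)$-partite graph $M_x'$ on $N(x)$ with $c(G_x,M_x')\le k_r(G_x)^{2/r}$. Form $M_x$ by adding $A_x$ to it as a new part. Then
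\begin{equation}\label{eq:step}
c(G,M_x)=c(G_x,M'_x)+2a_x-b_x,
\end{equation}
where $a_x$ is the number of edges of $G$ inside $A_x$ and $b_x$ is the number of non-edges of $G$ between $A_x$ and $N(x)$.

Count the triples $(u,v,w)\in V^3$ in which $u$ and $v$ are adjacent while $w$ is adjacent to neither. There are $2a_w$ of them with a given $w$, and $b_u$ of them with a given $u$. Hence
\begin{equation}\label{eq:cancel}
\sum_{x\in V}(2a_x-b_x)=0.
\end{equation}
Also, $\sum_{x\in V}k_r(G_x)=k_{r+1}(G)$. Averaging~(\ref{eq:step}) over $x$, we obtain
$$
\frac1n\sum_{x\in V}c(G,M_x)\le \frac1n\sum_{x\in V}k_r(G_x)^{2/r}
\le\left(\frac{k_{r+1}(G)}n\right)^{2/r}\le k_{r+1}(G)^{2/(r+1)}.
$$
The second inequality holds because $z\mapsto z^{2/r}$ is concave, and the third because $n\ge k_{r+1}(G)^{1/(r+1)}$. So some $M_x$ is as required.\epf

\brm F\"uredi~\cite{F15} ensures $2a_x\le b_x$ by taking $x$ of maximum degree, but the neighborhood of that vertex may contain many cliques. Identity~(\ref{eq:cancel}) says that a random vertex does equally well on average. An equivalent identity for degree sums occurs in the case $r=2$ of the proof in~\cite{B17}. In the complement of $G$, the triples counted above are the ``bad triangles'' in the analysis of the random pivot algorithm by Ailon, Charikar, and Newman~\cite{ACN08}.\medskip

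The second inequality is standard. It is the convexity argument of K\H ov\'ari, S\'os, and Tur\'an~\cite{KST54} and of Erd\H os~\cite{E64}, and we include its proof.

\begin{lemma}\label{lm:few}
Let $F$ be a graph with $s$ vertices and $\chi(F)\le r+1$. Then every $F$-free graph $G$ of order $n\ge1$ satisfies
$$
\frac{k_{r+1}(G)}{n^{r+1}}\le \left(\frac{s^2}{n}\right)^{1/s^{r+1}}.
$$
\end{lemma}

\bpf Let $t(H)$ be the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism. Suppose that $H'$ arises from $H$ by replacing a vertex $v$ with $s$ pairwise non-adjacent copies, each having the same neighbors as $v$. Map $V(H)\setminus\{v\}$ at random, and let $p$ be the proportion of images of $v$ that complete this map to a homomorphism of $H$. Then
$$
t(H')=\mathbb E\,[p^s]\ge (\mathbb E\,p)^s=t(H)^s.
$$
Performing this replacement on each vertex of $K_{r+1}$ in turn gives a graph that contains $F$. Therefore $t(F)\ge t(K_{r+1})^{s^{r+1}}$, where $t(K_{r+1})=k_{r+1}(G)/n^{r+1}$. On the other hand, every homomorphism from $F$ to $G$ sends some two vertices to the same place, so $t(F)\le s^2/n$.\epf

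\section{The Erd\H os--Simonovits Stability Theorem}\label{es}

We need two identities. If $M$ is a complete $r$-partite graph of order $n$ with part sizes $p_1n,\dots,p_rn$, then
\begin{equation}\label{eq:rho}
\rho(M)=1-\sum_{i=1}^rp_i^2=1-\frac1r-\sum_{i=1}^r\Big(p_i-\frac1r\Big)^2.
\end{equation}
If $G$ is a graph on the same vertices, then $e(M)-e(G)=|M\setminus G|-|G\setminus M|$, and so
\begin{equation}\label{eq:diff}
|G\btu M|=3\,\big(e(M)-e(G)\big)+2\,c(G,M).
\end{equation}

\bpf[Proof of Theorem~\ref{th:ES}.] (a) Fix $F\in\CF$ with $\chi(F)=r+1$, and let $G$ be an $F$-free graph of order $n$. Lemmas~\ref{lm:main} and~\ref{lm:few} give a complete $r$-partite graph $M$ on $V(G)$ with $c(G,M)\le\tau_n n^2$, where $\tau_n$ depends only on $F$ and $n$ and tends to $0$ as $n\to\infty$. Multiply~(\ref{eq:diff}) by $2/n^2$ and substitute~(\ref{eq:rho}) to get
\begin{equation}\label{eq:all}
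\frac{2}{n^2}\,|G\btu M|+3\sum_{i=1}^r\Big(p_i-\frac1r\Big)^2\le 3\Big(1-\frac1r-\rho(G)\Big)+4\tau_n.
\end{equation}

Suppose that $\rho(G)\ge1-\frac1r-\e'$. Then the right-hand side is at most $\gamma=3\e'+4\tau_n$. In particular, $|p_i-\frac1r|\le\sqrt\gamma$ for every $i$. So $M$ becomes a copy of $T_r(n)$ after at most $r(\sqrt\gamma\,n+1)$ vertices are moved to other parts. Each move changes at most $n$ adjacencies. Thus
$$
\hat\delta_1(G,T_r(n))\le\gamma+2r\Big(\sqrt\gamma+\frac1n\Big),
$$
which is less than $\e$ when $\e'$ is small and $n$ is large.

(b) Given $\e>0$, apply (a) with $\e/4$ to obtain $\e'$ and $n_0$. Increase $n_0$ so that $r/n_0\le\min(1,\e/4,\e'/2)$. Let $G$ and $H$ be $\CF$-free graphs of order at least $n_0$, each with density within $\e'/2$ of the maximum for its order. The graph $T_r(n)$ is $\CF$-free and has density at least $1-\frac1r-\frac r{n^2}$ by~(\ref{eq:rho}). Hence (a) applies to both $G$ and $H$. Let $T$ and $T'$ be the resulting Tur\'an graphs on $V(G)$ and $V(H)$, with parts $V_i$ and $V_i'$ respectively.

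Each part contains at least a proportion $q=\frac1r-\frac1{n_0}$ of the vertices of its graph. So we can form an overlay by spreading mass $q$ evenly over each $V_i\times V_i'$ and placing the remaining mass $r/n_0$ so as to make the marginals uniform. The pairs $(x,y)$ and $(x',y')$ can produce an error only if $xx'\in G\btu T$, or $yy'\in H\btu T'$, or one of the two pairs lies outside $\bigcup_i (V_i\times V_i')$. Consequently,
$$
\delta_1(G,H)<\frac\e4+\frac\e4+\frac{2r}{n_0}\le\e.\qed
$$

\brm The left-hand side of~(\ref{eq:all}) is non-negative, so $\rho(G)\le1-\frac1r+o(1)$ for every $F$-free $G$. Thus the Erd\H os--Stone theorem~\cite{ES46} is a by-product of the proof. If $G$ is $K_{r+1}$-free, then Lemma~\ref{lm:main} and~(\ref{eq:diff}) give $|G\btu M|\le3(e(T_r(n))-e(G))$, which is F\"uredi's bound~\cite[Corollary~2]{F15}.

\section{The $\delta_1$-Distance from a Fixed Graph}\label{limits}

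We now turn to graph limits; see~\cite{L12} for background. Let $I=[0,1]$. Here a \emph{graphon} is a symmetric Lebesgue measurable function $W:I^2\to I$. Let $\Phi_0$ be the group of bijections of $I$ that preserve Lebesgue measure in both directions, and put $W^\phi(x,y)=W(\phi(x),\phi(y))$. The \emph{cut-norm} of an integrable function $X$ on $I^2$ is $\|X\|_\Box=\sup|\int_{S\times T}X|$, taken over measurable $S,T\subseteq I$. Define
$$
\delta_\Box(U,W)=\inf_{\phi\in\Phi_0}\|U-W^\phi\|_\Box,\qquad
\delta_1(U,W)=\inf_{\phi\in\Phi_0}\|U-W^\phi\|_1.
$$
Both norms are invariant under $\Phi_0$, so both distances are symmetric and satisfy the triangle inequality. Clearly, $\delta_\Box\le\delta_1$. Write $[W]$ for the class of graphons at $\delta_\Box$-distance $0$ from $W$.

Given a graph $H$ of order $m$, split $I$ into $m$ equal intervals, one for each vertex. Let $W_H$ be $1$ on the squares that correspond to edges and $0$ elsewhere. We write $H$ for $W_H$ inside distances. This agrees with the earlier definition of $\delta_1(G,H)$. Indeed, let $\phi\in\Phi_0$ and let $u\in I$ be uniformly random. The vertices of $G$ and $H$ whose intervals contain $u$ and $\phi(u)$ respectively form an overlay with error $\|W_G-W_H^\phi\|_1$. Conversely, every overlay comes from a map $\phi$ that cuts $I$ into finitely many intervals and reorders them.

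The only result on graph limits that we use is the compactness theorem of Lov\'asz and Szegedy~\cite[Theorem~5.1]{LS07}: \emph{every sequence of graphons has a subsequence that converges in $\delta_\Box$ to a graphon.}

\begin{lemma}\label{lm:lip}
For every graph $H$ of order $m$ and all graphons $U$ and $W$,
$$
|\delta_1(H,U)-\delta_1(H,W)|\le m^2\,\delta_\Box(U,W).
$$
\end{lemma}

\bpf On each of its $m^2$ squares, $W_H$ is constantly $0$ or constantly $1$. There $|W_H-U|-|W_H-W|$ equals $U-W$ throughout or $W-U$ throughout. Integrating over the squares gives
$$
\|W_H-U\|_1\le\|W_H-W\|_1+m^2\,\|U-W\|_\Box.
$$
Apply this to $(U^\psi)^\phi$ and $W^\phi$, where $\phi,\psi\in\Phi_0$, to get
$$
\delta_1(H,U)\le\|W_H-W^\phi\|_1+m^2\,\|U^\psi-W\|_\Box.
$$
Take the infimum over $\phi$ and $\psi$, and then exchange the roles of $U$ and $W$.\epf

\brm The square-by-square estimate in the case $W=W_H$ appears in Janson's treatment of $\{0,1\}$-valued graphons~\cite[Section~10]{J13}. Allowing both $U$ and $W$ to vary lets one lemma serve for both directions of Theorem~\ref{th:stable}. Lemma~\ref{lm:lip} may also be compared with the known lower semicontinuity of $\delta_1$ with respect to $\delta_\Box$, see~\cite{L12}.

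\begin{lemma}\label{lm:01}
A graphon $W$ is $\{0,1\}$-valued almost everywhere if and only if $\inf_H\delta_1(H,W)=0$, where $H$ ranges over all graphs.
\end{lemma}

\bpf Since $W_H$ is $\{0,1\}$-valued, $\delta_1(H,W)\ge\int_{I^2}\min(W,1-W)$ for every $H$. This proves the ``if'' part.

Conversely, let $W$ be $\{0,1\}$-valued almost everywhere and let $\e>0$. For some $m>1/\e$, the measurable set $W^{-1}(1)$ differs in measure by less than $\e$ from a union of squares of the $m\times m$ grid. Those squares of the union that lie above the diagonal define a graph $H$ of order $m$. The diagonal squares have total area $1/m$, so by symmetry $\|W_H-W\|_1\le2\e+1/m<3\e$.\epf

\section{Characterization of Stable Problems}\label{stab}

Call a sequence $(G_i)$ of graphs from $\CP$ \emph{almost extremal} if the orders $v(G_i)$ strictly increase and $\ex_f(v(G_i),\CP)-f(G_i)\to0$. The \emph{limit set} $\Lim(f,\CP)$ consists of the classes $[W]$ such that $\delta_\Box(G_i,W)\to0$ for some almost extremal sequence $(G_i)$.

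\begin{theorem}[Pikhurko~{\cite[Theorem~15]{P10}}]\label{th:stable}
Let $f$ be any graph parameter and let $\CP$ be any graph property containing graphs of infinitely many orders. The extremal $(f,\CP)$-problem is stable if and only if $\Lim(f,\CP)=\{[W]\}$ for some $\{0,1\}$-valued graphon $W$.
\end{theorem}

\bpf Suppose that the problem is stable. By compactness, some almost extremal sequence $(G_i)$ converges in $\delta_\Box$ to a graphon $W$. Let $(H_j)$ be any almost extremal sequence and let $\e>0$. Stability gives $\delta_1(H_j,G_i)<\e$ for all large $i$ and $j$. Fix a large $j$ and let $i\to\infty$. By Lemma~\ref{lm:lip}, $\delta_1(H_j,W)\le\e$. Thus $\delta_1(H_j,W)\to0$. As $\delta_\Box\le\delta_1$, the class $[W]$ is the only element of $\Lim(f,\CP)$. By Lemma~\ref{lm:01}, $W$ becomes $\{0,1\}$-valued after a change on a null set.

Conversely, let $\Lim(f,\CP)=\{[W]\}$ with $W$ being $\{0,1\}$-valued, and let $(G_i)$ be almost extremal. Every subsequence of $(G_i)$ has a further subsequence that converges in $\delta_\Box$, necessarily to $W$. Hence $\delta_\Box(G_i,W)\to0$. For every graph $H$, Lemma~\ref{lm:lip} now gives
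$$
\delta_1(G_i,W)\le\delta_1(H,G_i)+\delta_1(H,W)\longrightarrow 2\,\delta_1(H,W).
$$
By Lemma~\ref{lm:01} the limit can be made arbitrarily small, so $\delta_1(G_i,W)\to0$. If the problem were not stable, there would be $\e>0$ and two almost extremal sequences $(G_i)$ and $(H_i)$ with $\delta_1(G_i,H_i)\ge\e$ for all $i$. This is impossible, since both sequences converge to $W$ in $\delta_1$.\epf

\end{document}
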